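\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}

\title{Cutoff for random transpositions on Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Dyck path of length $2n$, choose two positions at random and exchange the
steps found there, unless the path would then go below zero. We prove that this
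Markov chain has cutoff in total variation after $\frac12 n\log n$ steps, with a
window of order at most $n\log\log n$. A first passage decomposition
leads to an entropy inequality for the chain. The sharp constant
comes from hypercontractivity, applied between the visits of the path to zero.
\end{abstract}

\noindent\textbf{Keywords:} Catalan matroid; cutoff; Dyck path; hypercontractivity;
path decomposition; size-biasing; Vervaat transform.

\section{Introduction and main results}

Cohen, Tetali and Yeliussizov \cite{CTY} studied a Markov chain which shuffles the
steps of a Dyck path by long range transpositions. It is defined as follows. Let
$N:=2n$, and for $x\in\{-1,1\}^N$ let $h_k(x):=x_1+\dots+x_k$ be the height after
$k$ steps. The sets of bridges and of Dyck paths are
\[
\cB:=\{x;\ h_N(x)=0\},\qquad \cD:=\{x\in\cB;\ h_k(x)\ge0\mbox{ for all }k\}.
\]
Write $x^{ab}$ for $x$ with the steps at positions $a$ and $b$ exchanged. From
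$x\in\cD$, pick $a,b$ independently and uniformly in $\{1,\dots,N\}$, and move to
$x^{ab}$ if it belongs to $\cD$. Otherwise stay at $x$. The transition matrix $Q$
is symmetric, so the uniform distribution $\pi$ on $\cD$ is stationary.

Without the positivity constraint this is the Bernoulli--Laplace chain, whose
convergence to equilibrium is known to be abrupt:

\begin{theorem}[\cite{DS,LL}]\label{BL}
For each $\eta\in(0,1)$, the random transposition chain on $\cB$ first comes within
total variation distance $\eta$ of equilibrium after $\frac12n\log n+O_\eta(n)$ steps.
\end{theorem}

The known proofs use the invariance of $\cB$ under permutations of the steps, which
fails for $\cD$. For the constrained chain, a mixing time of $O(n^2\log n)$ was
obtained in \cite{CTY}, and Cohen \cite[Conjecture 2.12]{Cohen} predicted the order
$n\log n$. The order of the mixing time is the subject of the recent preprint
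\cite{Pre}, whose concluding section leaves open both the existence of a cutoff and
its location. When only adjacent steps may be exchanged, Wilson \cite{Wilson} found
the order of the mixing time and Yang \cite{Yang} proved cutoff. Their arguments
rest on a monotone coupling, which we do not have here.

In this paper we settle the cutoff problem. It is convenient to begin in continuous
time. Let $(X_t;t\ge0)$ be the chain on $\cD$ with generator
\[
\cL f(x):=n(Q-I)f(x)=\frac1N\sum_{a<b}1_{\{x^{ab}\in\cD\}}\,\bigl(f(x^{ab})-f(x)\bigr).
\]
Let $P_t:=e^{t\cL}$ and $d_n(t):=\max_{x\in\cD}\|P_t(x,\cdot)-\pi\|_{TV}$. Our main
result reads:

\begin{theorem}\label{main}
There is an absolute constant $C$ such that:
\begin{itemize}
\item $d_n(\frac12\log n-u)\ge1-Ce^{-u}$ for $0\le u\le\frac12\log n$;
\item $d_n(\frac12\log n+C\log\log n)\to0$ as $n\to\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{discrete}
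For $\eta\in(0,1)$, let $t_{\rm mix}(\eta)$ be the least $s$ with
$\max_x\|Q^s(x,\cdot)-\pi\|_{TV}\le\eta$. As $n\to\infty$,
\[
\tfrac12n\log n-O_\eta(n)\ \le\ t_{\rm mix}(\eta)\ \le\ \tfrac12n\log n+O(n\log\log n).
\]
\end{corollary}

So the wall does not move the cutoff of Theorem \ref{BL}, although it excludes all
but a fraction $1/(n+1)$ of the bridges. We do not know whether the factor
$\log\log n$ can be removed. No result of \cite{Pre} is used, and the conjecture
made there on the exact spectral gap is not addressed.

One step of the proof has a parallel in Lupu, Pitman and Tang \cite{LPT}. They
use a bijection of Assaf, Forman and Pitman \cite{AFP} to describe the Vervaat
transform \cite{Vervaat} of a bridge with negative endpoint. The transformed path is
cut at its first passage below zero, a helper variable ranges over the first piece,
and that piece is therefore size-biased. The same structure appears when one up step
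of a Dyck path is turned down: the places where the step can be put back are values
of the helper variable. This writes the Dirichlet form as a sum over first passage
bridges, weighted by their first passage times. Conditioning on an initial segment
of the path makes all the relevant weights large, and an inequality of Cryan, Guo
and Mousa \cite{CGM} then gives exponential decay of entropy.

The rate so obtained is not sharp, and it is used only at the end. For the first
$\frac12\log n$ units of time we show that the wall acts in rare short bursts.
Between the bursts the chain inherits the hypercontractivity of the hypercube, and
during them no $L^q$ norm can increase. The use of hypercontractivity for mixing goes
back to Diaconis and Saloff-Coste \cite{DSC}, and a phase of length $\log\log n$
governed by a functional inequality occurs in Lubetzky and Sly \cite{LS}. We also
borrow the factorization of entropy over two overlapping blocks, see Cesi
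\cite{Cesi}, and the passage from entropy to total variation through the spectral
gap, see Salez \cite{Salez}.

\medskip
\noindent\textbf{Organization of the paper:}
\begin{itemize}
\item Section \ref{s2} recalls the Vervaat bijection (Subsection \ref{s21}),
decomposes the Dirichlet form (Subsection \ref{s22}), and derives the decay of
entropy (Subsection \ref{s23}). One computation is left to the Appendix.
\item Section \ref{s3} studies the contacts of the moving path with the wall. We
bound their total duration (Subsection \ref{s32}) and show that they are clustered
in time (Subsection \ref{s33}).
\item Section \ref{s4} contains the proofs of Theorem \ref{main} (Subsections
\ref{s41}--\ref{s43}) and Corollary \ref{discrete} (Subsection \ref{s44}).
\end{itemize}
Throughout, $c$ and $C$ are positive absolute constants whose values may change from
line to line, and $n$ is large enough.

\section{Path decomposition and decay of entropy}\label{s2}

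The goal of this section is Corollary \ref{finish}: a distribution with relative
entropy $\Lambda$ is brought to equilibrium in a time of order $\log\Lambda$.

\subsection{The Vervaat bijection}\label{s21}

Let $w$ be a walk of length $L$ with steps $\pm1$. Its Vervaat transform $V(w)$ is
obtained by reading the steps of $w$ cyclically, starting from the first time at
which $w$ is minimal. The helper variable $k(w)$ is $L$ minus that time. A
\emph{first passage bridge} to $-d$ is a walk which first hits $-d$ at its last step.
For any walk $v$, let $Z(v)$ be the first time at which it hits $-1$.

\begin{lemma}[{\cite[Theorem 7.3]{AFP}, \cite[Lemma 2.1]{LPT}}]\label{AFP}
Let $d\ge1$. The map $w\mapsto(V(w),k(w))$ is a bijection from the walks of length
$L$ ending at $-d$ onto the pairs $(v,k)$, where $v$ is a first passage bridge to
$-d$ of length $L$ and $0\le k<Z(v)$.
\end{lemma}

We record two classical consequences. First take $d=1$ and $L=N+1$. Then a uniform
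Dyck path followed by a down step is the Vervaat transform of a uniform walk ending
at $-1$. Its heights are bounded by the range of that walk, so by the reflection
principle
\begin{equation}\label{height}
\E_\pi h_n\le C\sqrt n.
\end{equation}
Next, a first passage bridge to $-d$ splits at its successive first passages into
$d$ pieces, which may be permuted freely. The average of $Z$ is thus $L/d$, and the
number of these bridges is $\frac dL\binom L{(L-d)/2}$. After time reversal, the
number of nonnegative walks of length $L$ from $0$ to $h$ is
\begin{equation}\label{ballot}
F_L(h):=\frac{h+1}{L+1}\binom{L+1}{(L-h)/2}.
\end{equation}

\subsection{Decomposition of the Dirichlet form}\label{s22}

Let $\cE(f,g):=-\E_\pi[f\,\cL g]$. For $\Gamma\subset\cD$ we write $\Var_\Gamma$,
$\Cov_\Gamma$ and $\Ent_\Gamma$ for variance, covariance and entropy under the
uniform distribution on $\Gamma$, where $\Ent(f)=\E[f\log f]-\E f\log\E f$. The
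subscript is omitted when $\Gamma=\cD$. The relative entropy of $\mu=f\pi$ is
$\Ent(\mu|\pi):=\Ent(f)$.

Let $\cY$ be the set of $y\in\{-1,1\}^N$ which become first passage bridges to $-3$
when a down step is appended. That is, $h_N(y)=-2$ and $h_k(y)\ge-2$ for all $k$.
Turning down any up step of a Dyck path gives an element of $\cY$. For $y\in\cY$, let
$\Gamma_y$ be the set of Dyck paths obtained by turning up one down step of $y$.

\begin{proposition}\label{decomp}
Turning up a down step $y_a$ of $y\in\cY$ gives a Dyck path if and only if
$0\le a-1<Z(y)$, that is, if and only if $a-1$ is a possible value of the helper
variable. Moreover,
\begin{equation}\label{form}
\cE(f,g)=\sum_{y\in\cY}\frac{Z(y)+1}{2N}\,\pi(\Gamma_y)\,\Cov_{\Gamma_y}(f,g).
\end{equation}
\end{proposition}

\begin{proof}
The change adds $2$ to the heights from time $a$ on, which makes them nonnegative.
The earlier heights are unchanged, and they are nonnegative exactly when $a-1<Z(y)$.
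Counting the down steps up to time $Z(y)$ gives $|\Gamma_y|=(Z(y)+1)/2$.

Any two elements of $\Gamma_y$ differ by a transposition. Conversely, two distinct
Dyck paths which differ by a transposition lie together in exactly one $\Gamma_y$,
with $y$ their coordinatewise minimum. Hence, summing over unordered pairs,
\[
\cE(f,g)=\frac1{N|\cD|}\sum_{y\in\cY}\ \sum_{\{x,x'\}\subset\Gamma_y}
(f(x)-f(x'))(g(x)-g(x')).
\]
The inner sum equals $|\Gamma_y|^2\Cov_{\Gamma_y}(f,g)$.
\end{proof}

\subsection{Functional inequalities}\label{s23}

The sets of up steps of Dyck paths are the bases of a matroid, see Ardila
\cite{Ardila}. We use the following result, which relies on the log-concavity
theorems of \cite{ALOV,BH}.

\begin{theorem}[\cite{CGM}]\label{CGM}
Let $\varpi$ be uniform on the bases of a matroid of rank $r\ge1$. For a distribution
$\mu$ on the bases, let $\mu^\downarrow$ be the law of a $\mu$-distributed basis with
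one uniformly chosen element deleted. Then
$\Ent(\mu^\downarrow|\varpi^\downarrow)\le(1-\frac1r)\Ent(\mu|\varpi)$.
\end{theorem}

For an independent set $S$ of size $r-1$, let $\Gamma_S$ be the set of bases
containing $S$. By the chain rule for relative entropy, Theorem \ref{CGM} says that
for $f>0$,
\begin{equation}\label{CGM2}
\Ent_\varpi(f)\le\sum_S\varpi(\Gamma_S)\Ent_{\Gamma_S}(f).
\end{equation}
This does not compare directly with \eqref{form}, because $Z(y)$ can be as small as
$1$. We therefore freeze one end of the path. For $m\le n$, let $A$ and $A'$ be the
first $m$ steps and the last $m$ steps of a uniform Dyck path.

\begin{lemma}\label{oneblock}
For $f>0$,
\[
\E\Ent(f|A)\le\frac{2N}m\,\cE(f,\log f),\qquad \E\Var(f|A)\le\frac{2N}m\,\cE(f,f).
\]
The same bounds hold for $A'$.
\end{lemma}

\begin{proof}
Given $A=\alpha$, the set of the remaining up steps is a uniform basis of a minor of
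the matroid. Apply \eqref{CGM2} to this minor (if its rank is $0$, the conditional
entropy vanishes). Each class that occurs is a subset $\Gamma'_y$ of $\Gamma_y$, for
a path $y\in\cY$ which begins with $\alpha$. In particular $Z(y)>m$, and each $y$
occurs for at most one $\alpha$. The quantity
\[
\pi(\Gamma)\Ent_\Gamma(f)=\min_{z>0}\sum_{x\in\Gamma}\pi(x)
\Bigl(f(x)\log\frac{f(x)}z-f(x)+z\Bigr)
\]
increases with $\Gamma$, since the summands are nonnegative. Also
$\Ent_\Gamma(f)\le\Cov_\Gamma(f,\log f)$ by Jensen's inequality. Therefore
\[
\E\Ent(f|A)\le\sum_{y:\,Z(y)>m}\pi(\Gamma_y)\Cov_{\Gamma_y}(f,\log f)
\le\frac{2N}m\,\cE(f,\log f),
\]
by \eqref{form}. The proof for the variance is the same, starting from the variance
form of \eqref{CGM2}, which follows by expansion around a constant function. The
symmetry $x\mapsto(-x_N,\dots,-x_1)$ preserves the chain and exchanges the two ends.
\end{proof}

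The two ends are nearly independent if they are short enough. Let $\Pi$ be the
product of the laws of $A$ and $A'$, and let $\rho$ be the density of the law of
$(A,A')$ with respect to $\Pi$. The next lemma is proved in the Appendix.

\begin{lemma}\label{ends}
There is an absolute constant $\varepsilon>0$ such that, with
$m=2\lfloor\varepsilon n\rfloor$ and $n$ large, $\E_\Pi\rho^3\le5/4$.
\end{lemma}

\begin{theorem}\label{functional}
There is an absolute constant $\gamma>0$ such that, for $n$ large and every positive
density $f$ with respect to $\pi$,
\[
\gamma\Var(f)\le\cE(f,f)\qquad\mbox{and}\qquad\gamma\,(\Ent(f)-1)\le\cE(f,\log f).
\]
\end{theorem}

\begin{proof}
Take $m$ as in Lemma \ref{ends}. Since $\E_\Pi\rho=1$, we have
$\E_\Pi(\rho-1)^2\le\frac14$. So a function of $A$ and a function of $A'$ have
correlation at most $\frac12$. Let $\phi:=\E[f-1|A]$, $\phi':=\E[f-1|A']$ and
$s:=\E\phi^2+\E\phi'^2$. Then
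\[
s=\E[(f-1)(\phi+\phi')]\le\sqrt{\Var(f)}\,\sqrt{3s/2}.
\]
Thus $s\le\frac32\Var(f)$, which means that
$\Var(f)\le2\,\E\Var(f|A)+2\,\E\Var(f|A')$.

Now let $\mu=f\pi$ and $H:=\Ent(\mu|\pi)$. Let $H_A$ and $H_{A'}$ be the relative
entropies of the marginals of $\mu$ on the two ends. Relative entropy decreases under
projection to $(A,A')$, and it is superadditive with respect to the product measure
$\Pi$. Hence
\[
H\ge H_A+H_{A'}-\E_\mu\log\rho.
\]
By the variational formula for entropy,
$2\,\E_\mu\log\rho\le H+\log\E_\pi\rho^2\le H+1$, as $\E_\pi\rho^2=\E_\Pi\rho^3$.
It follows that
\[
H\le2(H-H_A)+2(H-H_{A'})+1=2\,\E\Ent(f|A)+2\,\E\Ent(f|A')+1.
\]
Lemma \ref{oneblock} gives both inequalities with constant
$m/(8N)\ge\varepsilon/16=:\gamma$.
\end{proof}

In particular, the spectral gap of $\cL$ is at least $\gamma$.

\begin{corollary}\label{finish}
Let $\Lambda\ge1$ and $\Ent(\mu|\pi)\le\Lambda$. Then for $t>0$,
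\[
\bigl\|\mu P_{t+\gamma^{-1}\log\Lambda}-\pi\bigr\|_{TV}\le\frac5{\gamma t}.
\]
\end{corollary}

\begin{proof}
The entropy inequality gives $\Ent(\mu P_s|\pi)\le1+e^{-\gamma s}\Lambda$. At time
$s=\gamma^{-1}\log\Lambda$ the density $f$ thus has $\Ent(f)\le2$, and so
$\E_\pi[f1_{\{f>R\}}]\le3/\log R$ for $R>1$. The remaining part $f1_{\{f\le R\}}$ has
$L^2$ norm at most $\sqrt R$. By the spectral gap, the distance after a further time
$t$ is at most $3/\log R+\sqrt R\,e^{-\gamma t}$. Take $R=e^{\gamma t}$.
\end{proof}

\section{Contacts with the wall}\label{s3}

Here we show that on most short time intervals the path touches the wall only near
its endpoints. All estimates are uniform in the starting state.

\subsection{Semi-martingale decomposition of the heights}\label{s31}

Call $k\in\{1,\dots,N-1\}$ a \emph{contact} of $x\in\cD$ if $h_k(x)\le1$. Say that a
pair $a<b$ \emph{straddles} $k$ if $a\le k<b$. An exchange with $x_a=-1$ and $x_b=1$
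raises the path and is always allowed. An exchange with $x_a=1$ and $x_b=-1$ lowers
the straddled heights by $2$, and it is \emph{blocked} exactly when it straddles a
contact. Define
\[
\beta(x):=\frac1N\#\{\mbox{blocked pairs}\},\qquad
\beta_q(x):=\frac1N\#\{\mbox{blocked pairs straddling }q\}.
\]
Let $\cL^0$ be the generator of the unconstrained chain $Y$ on $\cB$, in which every
pair is exchanged at rate $1/N$. Then $\cL^0x_a=\frac1N\sum_b(x_b-x_a)=-x_a$, and so
$\cL h_q=-h_q+2\beta_q$. Consequently
\begin{equation}\label{semi}
h_q(X_t)=h_q(X_0)+\int_0^t(2\beta_q-h_q)(X_u)\,du+M_q(t),
\end{equation}
where $M_q$ is a martingale whose jumps are $\pm2$ and occur at rate at most
$\min(q,N-q)$. For $s\le t$, integration by parts gives
\begin{equation}\label{OU}
e^{t-s}h_q(X_t)=h_q(X_s)+2\int_s^te^{u-s}\beta_q(X_u)\,du+\int_s^te^{u-s}\,dM_q(u).
\end{equation}

\subsection{The time spent in contact}\label{s32}

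For $p\in\{1,2,4,\dots\}$ with $p\le n$, the \emph{windows of scale $p$} are the set
$\{k;\ p\le k<2p,\ k\le n\}$ and its image under $k\mapsto N-k$. There are
$O(\log n)$ windows, and they cover $\{1,\dots,N-1\}$. By symmetry, statements about
one window need only be proved for windows in the left half. Let $\chi_W(x)$ be the
indicator that $x$ has a contact in $W$. If $W$ has scale $p$ and $q\in W$, then
\begin{equation}\label{betabounds}
\frac p8\,\chi_W\ \le\ \beta_q\ \le\ \bar\beta_W:=\sum_{W'}2\min(p,p')\,\chi_{W'},
\end{equation}
where the sum is over all windows and $p'$ is the scale of $W'$. Indeed, a Dyck path
has at least $p/2$ up steps at positions $a\le p$, and at least $n/2$ down steps at
positions $b>n$. These pairs straddle all of $W$, which gives the lower bound. For the
upper bound, note that at most $2p'N$ pairs straddle some point of a window of
scale $p'$.

\begin{lemma}\label{occupation}
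For every window $W$ of scale $p$ and every $s\ge0$,
\[
\E\int_s^{s+1}\chi_W(X_u)\,du\le\frac{C\log n}{\sqrt p},\qquad
\E\int_s^{s+1}\bar\beta_W(X_u)\,du\le C\sqrt p\,\log n.
\]
\end{lemma}

\begin{proof}
Let $\widetilde M_q(t)$ be the last term of \eqref{OU}, and let $M^*$ be the supremum
of $|\widetilde M_q(t)|$ over $q\in W$ and $t\in[s,s+1]$. Suppose that some $q\in W$
is a contact at time $t\in[s,s+1]$. The left side of \eqref{OU} is then at most $e$,
while $h_q(X_s)\ge0$. By \eqref{betabounds},
\[
\frac p4\int_s^t\chi_W(X_u)\,du\le e+M^*.
\]
Letting $t$ increase to the supremum of the contact times in $[s,s+1]$, we see that
the same bound holds for the integral over $[s,s+1]$.

The martingale $\widetilde M_q$ has jumps bounded by $2e$, at rate at most $2p$. For
$\theta=\pm p^{-1/2}$ this yields
\[
\E e^{\theta\widetilde M_q(s+1)}\le\exp\bigl(2p\,(e^{2e|\theta|}-1-2e|\theta|)\bigr)\le C.
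\]
By Doob's $L^2$ inequality and a sum over $q$, we get $\E e^{M^*/\sqrt p}\le Cp$. Hence
$\E M^*\le C\sqrt p\log n$, which proves the first bound. The second follows because
$\sum_{W'}\min(p,p')/\sqrt{p'}\le C\sqrt p$.
\end{proof}

\subsection{Contacts are clustered}\label{s33}

Once the path touches the wall, many blocked moves are needed to keep it nonnegative.

\begin{lemma}\label{push}
There is an absolute constant $C_0\ge1$ with the following property. Let $W$ have
scale $p$, let $\tau\le1/16$ and $p\tau\ge C_0$. If $\chi_W(x)=1$, then
\[
\E_x\int_0^\tau\bar\beta_W(X_u)\,du\ge c\sqrt{p\tau}.
\]
\end{lemma}

\begin{proof}
Let $q\in W$ be a contact of $x$, with $q\le n$, and let $M:=M_q(\tau)$. Since heights
are nonnegative, \eqref{semi} gives $2\int_0^\tau\beta_q(X_u)\,du\ge M^--1$. As $M$ is
centered, it suffices to prove that $\E|M|\ge c\sqrt{q\tau}$ and to take $C_0$ large.

As long as $h_q\le q/2$, the height $h_q$ jumps up at rate
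\[
\frac1N\cdot\frac{q-h_q}2\cdot\frac{N-q-h_q}2\ge\frac q{32}.
\]
To exceed $q/2$ it needs at least $q/8$ jumps, and the expected number of jumps by
time $\tau$ is at most $q\tau\le q/16$. So $h_q\le q/2$ throughout $[0,\tau]$ with
probability at least $\frac12$, and $\E M^2\ge q\tau/16$. The number of jumps is
dominated by a Poisson variable with mean $q\tau\ge1$, so $\E M^4\le C(q\tau)^2$ by
the Burkholder--Davis--Gundy inequality. By H\"older's inequality,
$\E|M|\ge(\E M^2)^{3/2}/(\E M^4)^{1/2}\ge c\sqrt{q\tau}$.
\end{proof}

From now on we fix
\[
\tau:=(\log n)^{-8},\qquad\ell:=\Bigl\lceil\frac{\frac12\log N+1}\tau\Bigr\rceil,
\qquad I_i:=[(i-1)\tau,i\tau]\quad(1\le i\le\ell).
\]
Let $p_0$ be the power of $2$ in $[C_0/\tau,2C_0/\tau)$. A contact $k$ is
\emph{interior} if $p_0\le k\le N-p_0$. If $x$ has no interior contact, then every
blocked pair has $a<p_0$ or $b>N-p_0$, so that
\begin{equation}\label{smallbeta}
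\tau\beta(x)\le2p_0\tau\le4C_0.
\end{equation}

\begin{proposition}\label{cluster}
The expected total length of those intervals $I_1,\dots,I_\ell$ during which $X$ has
an interior contact is at most $C/\log n$.
\end{proposition}

\begin{proof}
Every interior contact lies in a window $W$ of scale $p\ge p_0$. Apply the strong
Markov property and Lemma \ref{push} at the first time in $I_i$ at which there is a
contact in $W$:
\[
c\sqrt{p\tau}\ \PP(\mbox{contact in $W$ during }I_i)
\le\E\int_{(i-1)\tau}^{(i+1)\tau}\bar\beta_W(X_u)\,du.
\]
Since $\ell\tau\le\log n$, Lemma \ref{occupation} bounds the sum of the right sides
over $i$ by $C\sqrt p\,(\log n)^2$. Summing over the windows, the expected number of
intervals with an interior contact is at most $C\tau^{-1/2}(\log n)^3$. Their expected
total length is at most $C\sqrt\tau(\log n)^3=C/\log n$.
\end{proof}

\section{Cutoff}\label{s4}

We first give the lower bound. We then compare the chain with independent flips on
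the intervals without interior contact, deduce the upper bound, and pass to discrete
time.

\subsection{The lower bound}\label{s41}

Start from the path made of $n$ up steps followed by $n$ down steps, and let
$t=\frac12\log n-u$. Since $\beta_n\ge0$, formula \eqref{OU} gives
\[
h_n(X_t)\ge e^u\sqrt n+\xi,\qquad\xi:=\int_0^te^{v-t}\,dM_n(v),\qquad\E\xi^2\le2n.
\]
So the event $\{h_n\ge\frac12e^u\sqrt n\}$ has probability at least $1-8e^{-2u}$ at
time $t$. By \eqref{height}, its probability under $\pi$ is at most $Ce^{-u}$. This
proves the first part of Theorem \ref{main}.

\subsection{Comparison with the hypercube}\label{s42}

Let $\nu$ be uniform on $\{-1,1\}^N$, and let $\|\cdot\|_q$ be the norm of $L^q(\nu)$.
Let $T_\tau$ be the kernel which flips each coordinate independently with probability
$\delta:=(1-e^{-\tau})/2$.

\begin{theorem}[\cite{Bonami,Beckner}]\label{hyper}
If $q>1$ and $q'-1=e^{2\tau}(q-1)$, then $\|T_\tau g\|_{q'}\le\|g\|_q$ for all $g$.
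\end{theorem}

Write $\langle x,y\rangle:=\sum_ax_ay_a$. Call an interval $[s,s+\tau]$ \emph{good} if
$X$ has no interior contact during it and
\begin{equation}\label{overlap}
\bigl|\langle X_s,X_{s+\tau}\rangle-Ne^{-\tau}\bigr|\le\sqrt n.
\end{equation}
Otherwise call it \emph{bad}. Let $E$ be the event that the bad intervals among
$I_1,\dots,I_\ell$ have total length at most $1$.

\begin{lemma}\label{mostlygood}
For every $x\in\cD$, we have $\PP_x(E^c)\le C/\log n$.
\end{lemma}

\begin{proof}
Start the chain at any $z\in\cD$, and let $O:=\langle z,\cdot\rangle$. We have
$\cL^0O=-O$, and an exchange alters $O$ by at most $4$. Hence $|\cL O+O|\le4\beta$, and
\[
e^\tau O(X_\tau)=N+\int_0^\tau e^u(\cL O+O)(X_u)\,du+M',
\]
where the martingale term satisfies $\E M'^2\le Cn\tau$. If there is no interior
contact during $[0,\tau]$, the integral is bounded by a constant, by
\eqref{smallbeta}. By Chebyshev's inequality, an interval has no interior contact and
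violates \eqref{overlap} with probability at most $C\tau$. The expected total length
of such intervals is at most $C\ell\tau^2\le C\tau\log n$. The lemma follows from
Proposition \ref{cluster} and Markov's inequality.
\end{proof}

\begin{lemma}\label{domination}
Let $G(x,y):=\PP_x([0,\tau]\mbox{ is good},\ X_\tau=y)$. Then
$G(x,y)\le e^{C/\tau}\,T_\tau(x,y)$ for all $x,y\in\cD$.
\end{lemma}

\begin{proof}
The chains $X$ and $Y$ have the same jump rates between Dyck paths, and the total
jump rate of $X$ is smaller by $\beta$. So on trajectories staying in $\cD$, the law
of $X$ on $[0,\tau]$ has density $\exp\int_0^\tau\beta$ with respect to that of $Y$.
By \eqref{smallbeta},
\[
G(x,y)\le e^{4C_0}\,\PP_x(Y_\tau=y).
\]
Suppose that $x$ and $y$ differ in $2j$ positions. There are $\binom nj^2$ such
bridges $y$. By symmetry they are equally likely under $Y$, so
$\PP_x(Y_\tau=y)\le\binom nj^{-2}$. On the other hand,
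$T_\tau(x,y)=(\delta^j(1-\delta)^{n-j})^2$.

We have $\langle x,y\rangle=N-4j$ and $Ne^{-\tau}=N-4n\delta$. Thus $G(x,y)=0$ unless
$|j-n\delta|\le\sqrt n/4$. In that case the standard entropy bound for binomial
probabilities gives
\[
\binom nj\delta^j(1-\delta)^{n-j}
\ge\frac1{n+1}\exp\Bigl(-\frac{(j-n\delta)^2}{n\delta(1-\delta)}\Bigr)\ge e^{-C/\tau}.
\]
Combining these estimates proves the lemma.
\end{proof}

\subsection{The upper bound}\label{s43}

Let $t_1:=\ell\tau$, so that $\frac12\log N+1\le t_1\le\frac12\log n+2$.

\begin{proposition}\label{entropy}
For $x\in\cD$, let $\mu:=\PP_x(X_{t_1}\in\cdot\,|\,E)$. Then
$\Ent(\mu|\pi)\le C(\log n)^{17}$.
\end{proposition}

\begin{proof}
Extend the kernels $G$ and $P_\tau$ by zero to $\{-1,1\}^N$. The extension of $P_\tau$
is symmetric and substochastic, hence a contraction of every $L^q(\nu)$.

Fix a pattern $\omega\in\{\mbox{good},\mbox{bad}\}^\ell$ which is allowed by $E$. Let
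$g_\omega$ be the density with respect to $\nu$ of the measure
\[
\PP_x(I_1,\dots,I_\ell\mbox{ follow the pattern }\omega,\ X_{t_1}\in\cdot\,).
\]
By the Markov property, this measure is obtained from the point mass at $x$ by
applying $G$ for each good interval and $P_\tau-G$ for each bad one. These nonnegative
kernels are dominated by $e^{C/\tau}T_\tau$ and by $P_\tau$ respectively.

The initial density is $g_0=2^N1_{\{x\}}$, and $\|g_0\|_q\le2$ for $q=1+1/N$. By
Theorem \ref{hyper}, each good interval multiplies $q-1$ by $e^{2\tau}$, at the cost
of a factor $e^{C/\tau}$ in the norm. A bad interval leaves $q$ unchanged and costs
nothing. The good intervals have total length at least $\frac12\log N$, so the final
exponent is at least $2$. Therefore $\|g_\omega\|_2\le2e^{C\ell/\tau}$. There are at
most $2^\ell$ patterns, and $\ell/\tau\le(\log n)^{17}$, so the sum $g$ of the
$g_\omega$ satisfies
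\[
\log\|g\|_2\le C(\log n)^{17}.
\]
The density of $\mu$ with respect to $\pi$ is $f=\nu(\cD)\,g/\PP_x(E)$. Since
$\PP_x(E)\ge\frac12$, we get $\E_\pi f^2\le4\|g\|_2^2$. Finally,
$\Ent(f)\le\log\E_\pi f^2$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Let $\Lambda:=C(\log n)^{17}$ be the bound of Proposition \ref{entropy}, and let
$t_2:=\gamma^{-1}\log\Lambda+\log\log n$. By Lemma \ref{mostlygood} and Corollary
\ref{finish}, uniformly in $x$,
\[
\|P_{t_1+t_2}(x,\cdot)-\pi\|_{TV}\le\PP_x(E^c)+\|\mu P_{t_2}-\pi\|_{TV}
\le\frac C{\log n}+\frac5{\gamma\log\log n}.
\]
Since $t_1+t_2\le\frac12\log n+C\log\log n$ and $d_n$ is nonincreasing, the proof is
complete.
\end{proof}

\subsection{Discrete time}\label{s44}

The equivalence of cutoff for lazy and for continuous time chains is a general fact,
see Chen and Saloff-Coste \cite{CSC}. We give a direct argument which keeps track of
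the window.

\begin{proof}[Proof of Corollary \ref{discrete}]
Let $d'_n(s):=\max_x\|Q^s(x,\cdot)-\pi\|_{TV}$. The kernel $P_t$ is $Q$ applied a
Poisson number of times with mean $nt$. For $1\le t\le\log n$ and
$s=\lfloor n(t-1)\rfloor$, Chebyshev's inequality gives $d_n(t)\le d'_n(s)+t/n$. The
lower bound follows from Theorem \ref{main}.

The two chosen positions carry equal steps with probability $\frac12$. So
$Q=\frac12(I+Q')$ with $Q'$ symmetric and stochastic. Thus $Q^s$ and $P_{s/n}$ are
mixtures of the powers of $Q'$, with Binomial$(s,\frac12)$ and Poisson$(s/2)$ weights
respectively. Writing $\mathsf p_\lambda$ for the Poisson weights with mean $\lambda$,
\[
\binom sj2^{-s}=\frac{\mathsf p_{s/2}(j)\,\mathsf p_{s/2}(s-j)}{\mathsf p_s(s)}
\le C\,\mathsf p_{s/2}(j).
\]
Hence $Q^s\le CP_{s/n}$ entrywise. It follows that $Q^s(x,\cdot)$ is the sum of a
measure bounded by $C\pi$ and a measure of mass at most $Cd_n(s/n)$. On centered
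functions the spectrum of $Q$ lies in $[0,1-\gamma/n]$, so
\[
d'_n(s+s')\le Cd_n(s/n)+Ce^{-\gamma s'/n}.
\]
Take $s=\lceil\frac12n\log n+Cn\log\log n\rceil$, with $C$ from Theorem \ref{main},
and $s'=\lceil n\log\log n\rceil$.
\end{proof}

\section{Appendix: The two ends of a uniform Dyck path}

\begin{proof}[Proof of Lemma \ref{ends}]
Let $0<\varepsilon<1/20$, $m=2\lfloor\varepsilon n\rfloor$ and $L:=N-2m$. For even $K$
put $F_K:=F_K(0)$, so that $F_K\sim\sqrt{8/\pi}\,2^KK^{-3/2}$. Denote by $2J$ and
$2J'$ the heights at times $m$ and $N-m$. They are functions of $A$ and $A'$
respectively, and they have the same law. Then
\[
\rho=\frac{\kappa(2J,2J')\,F_N}{F_{N-m}(2J)\,F_{N-m}(2J')},
\]
where $\kappa(h,h')$ counts the nonnegative walks of length $L$ from $h$ to $h'$.

$(1)$. By the reflection principle,
\[
\kappa(h,h')=\frac2\pi\int_0^\pi(2\cos\theta)^L\sin((h+1)\theta)\sin((h'+1)\theta)\,d\theta.
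\]
Since $L$ is even and $|\sin(k\theta)|\le k\sin\theta$ on $[0,\pi]$, we have
$\kappa(h,h')\le(h+1)(h'+1)F_L$.

$(2)$. From \eqref{ballot}, for even $K$ and $0\le j\le K/2$,
\[
F_K(2j)=(2j+1)F_K\prod_{i=1}^j\frac{K/2-i+1}{K/2+i+1}.
\]
The $i$th factor is at most $1-2i/(K+1)$, so the product is at most
$e^{-j(j+1)/(K+1)}$. For $K=N-m$ and $j\le m/2$, the inverse of the $i$th factor is at
most $1+4i/L$, so the product is at least $e^{-2j(j+1)/L}$. Together with $(1)$, this
gives
\begin{equation}\label{rhobound}
\rho\le\frac{F_LF_N}{F_{N-m}^2}\exp\Bigl(\frac{2J(J+1)+2J'(J'+1)}L\Bigr).
\end{equation}

$(3)$. By the upper bound in $(2)$,
\[
\PP(J=j)=\frac{F_m(2j)F_{N-m}(2j)}{F_N}\le C\,\frac{(2j+1)^2}{m^{3/2}}\,e^{-j(j+1)/(m+1)}.
\]
Hence $\E\exp\bigl(\frac{J(J+1)}{2(m+1)}\bigr)\le C_1$, with $C_1$ independent of
$\varepsilon$ and $n$. For large $n$ we have $12(m+1)\le L$, and Jensen's inequality
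gives $\E e^{6J(J+1)/L}\le C_1^{12(m+1)/L}$. Under $\Pi$ the variables $J$ and $J'$
are independent, so \eqref{rhobound} yields
\[
\limsup_{n\to\infty}\E_\Pi\rho^3\le
\Bigl(\frac{(1-\varepsilon)^2}{1-2\varepsilon}\Bigr)^{9/2}C_1^{24\varepsilon/(1-2\varepsilon)}.
\]
The right side tends to $1$ as $\varepsilon\to0$, so it is below $5/4$ for a small
fixed $\varepsilon$.
\end{proof}

\end{document}
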